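\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\title{\bf Open-string vertex algebras, rational functions\\ and tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Kong that associative
algebras in the braided tensor category of modules for a suitable vertex
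operator algebra $V$ are the same as grading-restricted conformal
open-string vertex algebras with $V$ in their meromorphic centers. The
main step is the Jacobi identity for an element of the meromorphic center.
We obtain it by gluing three meromorphic functions of one variable,
defined on three disks that cover the Riemann sphere.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The present paper gives a simpler proof of the equivalence between
open-string vertex algebras and associative algebras in braided tensor
categories, which is Theorem 4.3 of Huang and Kong \cite{HK}. We prove the
whole statement under the original hypotheses (Theorem \ref{main} below),
and we use no result of \cite{HK}. The operadic theorems of that paper are
separate results and are not treated here.

Open-string vertex algebras were introduced in \cite{HK} to describe the
boundary fields of a conformal field theory. Their vertex operators depend
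on a positive real number and are associative, but no commutativity is
required. Algebras in tensor categories had already been used to describe
boundary fields by Fuchs, Runkel and Schweigert \cite{FRS}, and the theorem
connects the two descriptions. Its commutative counterpart, formulated by
Kirillov and Ostrik \cite{KO}, was proved by Huang, Kirillov and Lepowsky
\cite{HKL}. That result was later extended by Creutzig, Kanade and McRae
\cite{CKM} and by Creutzig, McRae and Yang \cite{CMY}.

In the commutative case the vertex operator map of an extension of $V$ is
an intertwining operator by definition, because the Jacobi identity is an
axiom. In the open-string case this identity has to be proved. It is known
to follow from associativity and skew-symmetry when associativity is
assumed in its algebraic form, which has rationality built in (see Li
\cite{L} and Bakalov and Kac \cite{BK}). Here one is given only convergent
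series on the real line. The proof in \cite[Proposition 2.2 and Theorem
2.3]{HK} compares four multivalued functions of two complex variables. It
then continues them to the whole configuration space by appealing to the
region-by-region argument of Huang \cite[Lemma 4.1]{H2}.

We fix two of the three insertion points at $0$ and $1$ and move only the
central element. This gives three Laurent series in one variable, centered
at $0$, $1$ and $\infty$. Their disks of convergence cover the sphere
except for an arc of the unit circle. A single translation enlarges the
disk at $\infty$ so that it contains this arc. The three functions then
glue to a rational function, and the residue theorem finishes the proof.
Multivalued functions, monodromy and the continuation lemma of \cite{H2}
are not needed. Nor do we need to show first that the meromorphic center
is a vertex algebra.

The idea of translating by means of a product of three vertex operators
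applied to the vacuum is already in \cite{H2} and \cite{HK}, and the
residue argument is the classical one of \cite{FLM} and \cite{FHL}. Our
contribution is the reduction to one variable, one translation and three
disks. For the categorical part we use the description of the tensor
structure by a universal intertwining operator, as in \cite{CKM} and
\cite{CMY}. This replaces the computations with parallel transport in
\cite{HK} and \cite{HKL}. Apart from basic formal calculus \cite{FHL}, the
only input is the construction of the tensor category, with the
convergence theorem that accompanies it. The original proof rests on the
same input, and we state it in Theorem \ref{tensor}.

The paper is arranged as follows. Section 1 recalls the definitions and
derives three elementary formulas. Section 2 proves the Jacobi identity.
Section 3 proves the main theorem.

Vector spaces are over $\C$, and vertex operator algebras are nonzero. For
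an $\R$-graded space $A=\coprod_{n\in\R}A_{(n)}$ we write
$\overline{A}=\prod_{n}A_{(n)}$ and $A'=\coprod_{n}A_{(n)}^{*}$, and
$P_{n}$ is the projection onto $A_{(n)}$. Limits and derivatives in
$\overline{A}$ are taken after pairing with elements of $A'$. Powers of
positive numbers are defined with the real logarithm, and a formal binomial
$(x+y)^{n}$ is expanded in nonnegative powers of $y$.

\section{Definitions and basic formulas}

The definitions in this section are those of \cite{HK}, specialized to the
grading-restricted case.

\begin{defn}
A \emph{grading-restricted open-string vertex algebra} consists of an
$\R$-graded space $A$ with grading operator $\mathbf{d}$, linear maps
$a\otimes b\mapsto Y^{O}(a,r)b$ from $A\otimes A$ to $\overline{A}$ for
$r>0$, a vector $\one\in A$ and an operator $D$ of weight $1$, subject to
the following axioms.
\begin{enumerate}
\item[(O1)] Each $A_{(n)}$ is finite-dimensional, and $A_{(n)}=0$ for
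$n\ll0$. If $\wt a$ and $\wt b$ each range over a coset of $\Z$, the
weights occurring in $Y^{O}(a,r)b$ lie in finitely many cosets of $\Z$.

\item[(O2)] $Y^{O}(\one,r)=\id_{A}$ and $\lim_{r\to0}Y^{O}(a,r)\one=a$.

\item[(O3)] $Y^{O}(a,r)$ is differentiable in $r$, and
\begin{gather*}
[\mathbf{d},Y^{O}(a,r)]=Y^{O}(\mathbf{d}a,r)+r\frac{d}{dr}Y^{O}(a,r),\\
[D,Y^{O}(a,r)]=Y^{O}(Da,r)=\frac{d}{dr}Y^{O}(a,r).
\end{gather*}

\item[(O4)] For $c'\in A'$, the series
\[
\langle c',Y^{O}(a_{1},r_{1})\cdots Y^{O}(a_{n},r_{n})b\rangle,
\qquad
\langle c',Y^{O}(Y^{O}(a_{1},r_{0})a_{2},r_{2})b\rangle,
\]
summed over the intermediate weights, converge absolutely for
$r_{1}>\cdots>r_{n}>0$ and for $r_{2}>r_{0}>0$, respectively.

\item[(O5)] For $r_{1}>r_{2}>r_{1}-r_{2}>0$,
\[
\langle c',Y^{O}(a_{1},r_{1})Y^{O}(a_{2},r_{2})b\rangle
=\langle c',Y^{O}(Y^{O}(a_{1},r_{1}-r_{2})a_{2},r_{2})b\rangle.
\]
\end{enumerate}
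\end{defn}

By (O1) the adjoint $D'$ of $D$ is locally nilpotent on $A'$. (This is a
separate axiom in \cite{HK}.) For homogeneous $a,b\in A$ and $n\in\R$, put
\[
a_{n}b=P_{\wt a+\wt b-n-1}Y^{O}(a,1)b,\qquad
Y(a,x)=\sum_{n\in\R}a_{n}x^{-n-1},
\]
and extend linearly. By (O1), $a_{n}b=0$ for $n\gg0$.

\begin{lemma}
We have $Y^{O}(a,r)=Y(a,r)$ for $r>0$, and
\begin{gather}
e^{yD}Y(a,x)e^{-yD}=Y(e^{yD}a,x)=Y(a,x+y),\label{taylor}\\
Y(a,x)\one=e^{xD}a.\label{creation}
\end{gather}
\end{lemma}

\begin{proof}
For homogeneous $a,b,c'$, the first formula in (O3) is Euler's equation
for $\langle c',Y^{O}(a,r)b\rangle$. So this function is a constant times
$r^{\wt c'-\wt a-\wt b}$, which proves the first assertion. The second
line of (O3) therefore holds for $Y(a,x)$, and the formal Taylor theorem
gives (\ref{taylor}). Next, $Y^{O}(D\one,r)=\frac{d}{dr}\id_{A}=0$, so
$D\one=0$ by (O2). Hence $e^{-rD}Y^{O}(a,r)\one$ has derivative zero, and
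by (O2) it equals $a$.
\end{proof}

\begin{defn}
The algebra $A$ is \emph{conformal} if it is equipped with $\omega\in A$
such that the following axiom holds.
\begin{enumerate}
\item[(O6)] $Y(\omega,x)=\sum_{n\in\Z}L(n)x^{-n-2}$, where the $L(n)$
satisfy the Virasoro relations, $L(0)=\mathbf{d}$, $L(-1)=D$, and
\[
[Y(\omega,x_{1}),Y(a,x_{2})]=\res_{x_{0}}
x_{2}^{-1}\delta\Big(\frac{x_{1}-x_{0}}{x_{2}}\Big)
Y(Y(\omega,x_{0})a,x_{2}).
\]
\end{enumerate}
The \emph{meromorphic center} $C_{0}(A)$ is the space of all
$u\in\coprod_{n\in\Z}A_{(n)}$ such that $Y(u,x)$ contains only integral
powers of $x$ and
\begin{equation}\label{skew}
Y(a,x)u=e^{xD}Y(u,-x)a\qquad\text{for all }a\in A.
\end{equation}
For a vertex operator algebra $(V,Y_{V},\one_{V},\omega_{V})$, a
\emph{homomorphism} $\iota:V\to C_{0}(A)$ is a linear map with
$\iota(\one_{V})=\one$, $\iota(\omega_{V})=\omega$ and
$\iota(Y_{V}(u,x)v)=Y(\iota(u),x)\iota(v)$.
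\end{defn}

For homogeneous $a$, the conditions defining $C_{0}(A)$ split according to
weight. Thus $C_{0}(A)$ is a graded subspace of $A$.

\section{The meromorphic center and intertwining operators}

In this section we prove the Jacobi identity for a central element and two
arbitrary elements.

\begin{thm}\label{jacobi}
Let $A$ be a grading-restricted open-string vertex algebra. For
$u\in C_{0}(A)$ and $a\in A$,
\begin{multline}\label{jac}
x_{0}^{-1}\delta\Big(\frac{x_{1}-x_{2}}{x_{0}}\Big)Y(u,x_{1})Y(a,x_{2})
-x_{0}^{-1}\delta\Big(\frac{x_{2}-x_{1}}{-x_{0}}\Big)Y(a,x_{2})Y(u,x_{1})\\
=x_{2}^{-1}\delta\Big(\frac{x_{1}-x_{0}}{x_{2}}\Big)Y(Y(u,x_{0})a,x_{2}).
\end{multline}
\end{thm}

\begin{proof}
Take $u$, $a$, $b\in A$ and $c'\in A'$ homogeneous, and put
$\lambda=\wt c'-\wt u-\wt a-\wt b$. Counting weights, we can write
\begin{align*}
\langle c',Y(u,z)Y(a,w)b\rangle&=\sum_{j\in\Z}f_{j}z^{j}w^{\lambda-j},\\
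\langle c',Y(a,w)Y(u,z)b\rangle&=\sum_{j\in\Z}g_{j}z^{j}w^{\lambda-j},\\
\langle c',Y(Y(u,s)a,w)b\rangle&=\sum_{j\in\Z}h_{j}s^{j}w^{\lambda-j}.
\end{align*}
Since the weights of $A$ are bounded below, $f_{j}=0$ for $j\gg0$ and
$g_{j}=h_{j}=0$ for $j\ll0$. By (O4) the Laurent series
\[
F(z)=\sum_{j}f_{j}z^{j},\qquad G(z)=\sum_{j}g_{j}z^{j},\qquad
H(z)=\sum_{j}h_{j}(z-1)^{j}
\]
therefore define meromorphic functions on the disks
\[
\{|z|>1\}\cup\{\infty\},\qquad \Delta_{0}=\{|z|<1\},\qquad
\Delta_{1}=\{|z-1|<1\},
\]
with poles at most at $\infty$, $0$ and $1$, respectively. By (O5), $F=H$
on the interval $(1,2)$.

\medskip
\emph{Step 1: $G=H$ on an interval $(1-\varepsilon,1)$.}
By (\ref{skew}) and (\ref{taylor}),
\[
Y(Y(a,t)u,w)=Y(e^{tD}Y(u,-t)a,w)=Y(Y(u,-t)a,w+t).
\]
So, as formal Laurent series in $t$,
\[
\langle c',Y(Y(a,t)u,1)b\rangle=\sum_{j}h_{j}(-t)^{j}(1+t)^{\lambda-j}.
\]
The right side is the Laurent expansion at $t=0$ of
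$(1+t)^{\lambda}H(1/(1+t))$. By (O5), for $0<t<1$ the left side converges
to
\[
\langle c',Y(a,1+t)Y(u,1)b\rangle=(1+t)^{\lambda}G(1/(1+t)).
\]
Hence $G(1/(1+t))=H(1/(1+t))$ for small $t>0$.

\medskip
\emph{Step 2: $F$ extends to the disk
$\Delta_{\infty}=\{|3z-1|>2\}\cup\{\infty\}$, with no new poles.}
Consider the following series in $z$ and $p$, whose two forms agree by
(\ref{creation}):
\begin{align*}
T(z,p)&=\langle c',e^{-pD}Y(u,z)Y(a,1)e^{pD}b\rangle\\
&=\langle e^{-pD'}c',Y(u,z)Y(a,1)Y(b,p)\one\rangle.
\end{align*}
It contains only integral powers of $z$, bounded above, and nonnegative
integral powers of $p$. The vector $e^{-pD'}c'$ is a polynomial in $p$. So
(O4), applied to three operators, shows that $T(z,p)$ converges absolutely
for real $z>1>p>0$, and hence for all complex $z,p$ with $|z|>1>|p|$. On
the other hand, (\ref{taylor}) gives the formal identity
\[
T(z,p)=\sum_{j}f_{j}(z-p)^{j}(1-p)^{\lambda-j}.
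\]
The coefficient of each power of $z$ on the right is a finite sum of power
series in $p$ that converge for $|p|<1$. We may therefore put $p=-1/2$.
We find that $T(z,-1/2)$, which is holomorphic for $1<|z|<\infty$, has the
same Laurent expansion at $\infty$ as $(3/2)^{\lambda}F((2z+1)/3)$. The
map $z\mapsto(2z+1)/3$ carries $\{|z|>1\}\cup\{\infty\}$ onto
$\Delta_{\infty}$, so this is the required extension.

\medskip
\emph{Step 3: gluing.}
The complement of $\Delta_{\infty}$ is the closed disk with diameter
$[-1/3,1]$, which lies in $\Delta_{0}\cup\{1\}$. Thus $\Delta_{0}$,
$\Delta_{1}$ and $\Delta_{\infty}$ cover the Riemann sphere. The
intersection of two round open disks on the sphere is connected. By the
identity theorem, $F=H$ on $\Delta_{\infty}\cap\Delta_{1}$ and $G=H$ on
$\Delta_{0}\cap\Delta_{1}$. The point $\frac{2}{3}(1+i)$ lies in all three
disks, so $F=G$ near this point, and hence on
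$\Delta_{\infty}\cap\Delta_{0}$. Therefore $F$, $G$ and $H$ are
restrictions of one rational function $R$, whose poles lie in
$\{0,1,\infty\}$.

For $m,n\in\Z$, the residue theorem for $z^{m}(z-1)^{n}R(z)\,dz$ reads
\[
\res_{z}z^{m}(z-1)^{n}F(z)-\res_{z}z^{m}(-1+z)^{n}G(z)
=\res_{s}(1+s)^{m}s^{n}H(1+s),
\]
where $\res$ takes the coefficient of the power $-1$ in a formal series.
Now apply (\ref{jac}) to $b$, pair with $c'$, and take the coefficient of
$x_{0}^{-n-1}x_{1}^{-m-1}$. The result is exactly this equality multiplied
by $x_{2}^{\lambda+m+n+1}$. This proves (\ref{jac}).
\end{proof}

\begin{cor}\label{module}
Let $A$ be a grading-restricted conformal open-string vertex algebra and
$\iota:V\to C_{0}(A)$ a homomorphism. Then $Y_{A}(u,x)=Y(\iota(u),x)$
makes $A$ a $V$-module, $\iota$ is a module map, and $Y$ is an
intertwining operator of type $\binom{A}{A\,A}$.
\end{cor}

\begin{proof}
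The Jacobi identity for an intertwining operator is (\ref{jac}) with
$\iota(u)$ in place of $u$. The Jacobi identity for a module is its special
case $a=\iota(v)$. The grading, truncation, vacuum, derivative and
Virasoro conditions are contained in (O1), (O2), (O3) and (O6). The map
$\iota$ is a module map because it preserves vertex operators.
\end{proof}

\begin{rema}
We shall not need the fact that $C_{0}(A)$ is closed under vertex
operators, but it also follows quickly. Let $u,v\in C_{0}(A)$ and
$n\in\Z$. The iterate formula contained in (\ref{jac}) shows that
$Y(u_{n}v,x)$ has only integral powers of $x$. By the commutator formula,
(\ref{skew}), (\ref{taylor}) and the iterate formula,
\begin{align*}
Y(a,x)u_{n}v
&=u_{n}Y(a,x)v-\sum_{k\ge0}\binom{n}{k}x^{n-k}Y(u_{k}a,x)v\\
&=e^{xD}\sum_{k\ge0}\binom{n}{k}
\big(x^{k}u_{n-k}Y(v,-x)-x^{n-k}Y(v,-x)u_{k}\big)a\\
&=e^{xD}Y(u_{n}v,-x)a.
\end{align*}
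Thus $u_{n}v\in C_{0}(A)$. In the situation of Corollary \ref{module},
$C_{0}(A)$ is therefore a vertex operator algebra, and $\iota$ is a
homomorphism of vertex operator algebras in the usual sense.
\end{rema}

\section{Associative algebras in braided tensor categories}

In this section we prove the main theorem. As in \cite{HK}, let $V$ be a
vertex operator algebra with the following properties.
\begin{enumerate}
\item[(V1)] Generalized $V$-modules are direct sums of irreducible
$V$-modules.
\item[(V2)] Up to isomorphism $V$ has finitely many irreducible modules,
and their weights are real.
\item[(V3)] Each irreducible $V$-module $W$ is $C_{1}$-cofinite: the
vectors $u_{-1}w$ with $\wt u>0$ and $w\in W$ span a subspace of finite
codimension.
\end{enumerate}
Let $\mathcal{C}$ be the category of $V$-modules. Weight spaces of modules
are finite-dimensional, so every object of $\mathcal{C}$ is a finite direct
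sum of irreducible modules. In particular, its weights are real, bounded
below, and contained in finitely many cosets of $\Z$.

We first recall the tensor structure on $\mathcal{C}$. It is due to Huang
and Lepowsky \cite{HL} and Huang \cite{H1}, \cite{H3}. For (T3) with any
number of factors, see also \cite[Theorem 11.8]{HLZ}. For the formulas in
the form used here, see \cite[Section 3.3]{CKM} and
\cite[Section 2]{CMY}, and for the spanning property see
\cite[Section 2]{HKL}.

\begin{thm}\label{tensor}
The category $\mathcal{C}$ is a braided tensor category with unit object
$V$, and the following statements hold.
\begin{enumerate}
\item[\rm(T1)] For modules $W_{1},W_{2}$ there is an intertwining operator
$\Y$ of type $\binom{W_{1}\boxtimes W_{2}}{W_{1}\,W_{2}}$ such that
$f\mapsto f\circ\Y$ is a bijection from
$\Hom_{\mathcal{C}}(W_{1}\boxtimes W_{2},W_{3})$ to the space of
intertwining operators of type $\binom{W_{3}}{W_{1}\,W_{2}}$. Writing $\Y$
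for all these operators, we have
$(f\boxtimes g)\Y(w_{1},x)w_{2}=\Y(f(w_{1}),x)g(w_{2})$.

\item[\rm(T2)] The unit isomorphisms of a module $W$ are given by
\[
l_{W}\Y(u,x)w=Y_{W}(u,x)w,\qquad
r_{W}\Y(w,x)u=e^{xL(-1)}Y_{W}(u,-x)w.
\]

\item[\rm(T3)] Products $\Y_{1}(w_{1},r_{1})\cdots\Y_{n}(w_{n},r_{n})w$
and iterates $\Y_{1}(\Y_{2}(w_{1},r_{0})w_{2},r_{2})w$ of composable
intertwining operators have absolutely convergent matrix coefficients for
$r_{1}>\cdots>r_{n}>0$ and $r_{2}>r_{0}>0$, respectively.

\item[\rm(T4)] Let $r_{1}>r_{2}>r_{1}-r_{2}>0$. The homogeneous components
of the vectors $\Y(w_{1},r_{1})\Y(w_{2},r_{2})w_{3}$ span
$W_{1}\boxtimes(W_{2}\boxtimes W_{3})$. The associativity isomorphism
$\mathcal{A}$, extended to completions, satisfies
\[
\mathcal{A}\big(\Y(w_{1},r_{1})\Y(w_{2},r_{2})w_{3}\big)
=\Y(\Y(w_{1},r_{1}-r_{2})w_{2},r_{2})w_{3}.
\]
\end{enumerate}
\end{thm}

The formula in (T4) is the definition of $\mathcal{A}$ used in \cite{HK},
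written in other notation. Indeed, parallel transport along the positive
real axis identifies $W_{1}\boxtimes_{P(r)}W_{2}$ with
$W_{1}\boxtimes W_{2}$, and $w_{1}\boxtimes_{P(r)}w_{2}$ with
$\Y(w_{1},r)w_{2}$.

\begin{defn}
An \emph{associative algebra in $\mathcal{C}$} is a module $A$ with a
morphism $\mu:A\boxtimes A\to A$ and an injective morphism $\iota:V\to A$
such that
\begin{gather}
\mu\circ(\iota\boxtimes\id_{A})=l_{A},\qquad
\mu\circ(\id_{A}\boxtimes\iota)=r_{A},\label{cat-unit}\\
\mu\circ(\id_{A}\boxtimes\mu)
=\mu\circ(\mu\boxtimes\id_{A})\circ\mathcal{A}.\label{cat-assoc}
\end{gather}
Its unit is called \emph{unique} if $\dim\Hom_{\mathcal{C}}(V,A)=1$.
\end{defn}

An open-string vertex algebra $A$ satisfies the \emph{positive weight
condition} if its weights are nonnegative and $A_{(0)}=\C\one$. The
irreducible $V$-modules satisfy the \emph{positive weight condition} if
their weights are nonnegative, $V_{(0)}=\C\one_{V}$, and an irreducible
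module $W$ has $W_{(0)}\ne0$ exactly when $W\cong V$.

\begin{thm}[Huang--Kong]\label{main}
Let $V$ satisfy {\rm(V1)--(V3)}. The following categories are isomorphic.
\begin{enumerate}
\item Grading-restricted conformal open-string vertex algebras $A$
equipped with an injective homomorphism $\iota:V\to C_{0}(A)$. The
morphisms are the algebra homomorphisms compatible with $\iota$.
\item Associative algebras in $\mathcal{C}$. The morphisms are the module
maps compatible with $\mu$ and $\iota$.
\end{enumerate}
If the irreducible $V$-modules satisfy the positive weight condition, then
an algebra in the first category satisfies the positive weight condition
if and only if the corresponding algebra in $\mathcal{C}$ has a unique
unit.
\end{thm}

\begin{proof}
We identify both categories with a third one. Its objects are the triples
$(A,Y,\iota)$, where $(A,Y_{A})$ is a $V$-module, $Y$ is an intertwining
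operator of type $\binom{A}{A\,A}$ and $\iota:V\to A$ is an injective
module map, such that
\begin{gather}
Y(\iota(u),x)a=Y_{A}(u,x)a,\qquad
Y(a,x)\iota(u)=e^{xL(-1)}Y_{A}(u,-x)a,\label{unit}\\
Y(a,r_{1})Y(b,r_{2})c=Y(Y(a,r_{1}-r_{2})b,r_{2})c\label{assoc}
\end{gather}
for $u\in V$, $a,b,c\in A$ and $r_{1}>r_{2}>r_{1}-r_{2}>0$. Its morphisms
are the module maps compatible with $Y$ and $\iota$.

\medskip
\emph{Triples and algebras in $\mathcal{C}$.}
By (T1), the formula $Y=\mu\circ\Y$ is a bijection between morphisms
$\mu:A\boxtimes A\to A$ and intertwining operators $Y$. A module map is
compatible with $\mu$ if and only if it is compatible with $Y$, again by
(T1). By (T2), composing the two equations (\ref{cat-unit}) with $\Y$
gives the two equations (\ref{unit}), so these conditions are equivalent.
By (T1) and (T4), the two sides of (\ref{cat-assoc}) send
$\Y(a,r_{1})\Y(b,r_{2})c$ to the two sides of (\ref{assoc}). The components
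of these vectors span $A\boxtimes(A\boxtimes A)$, so (\ref{cat-assoc}) is
equivalent to (\ref{assoc}).

\medskip
\emph{Triples and open-string vertex algebras.}
Let $(A,\iota)$ belong to the first category. Corollary \ref{module} gives
a $V$-module $A$, an intertwining operator $Y$ and a module map $\iota$.
The first equation in (\ref{unit}) is the definition of $Y_{A}$, the second
is (\ref{skew}), and (\ref{assoc}) is (O5).

Conversely, given a triple, put
\[
Y^{O}(a,r)=Y(a,r),\qquad \one=\iota(\one_{V}),\qquad
\omega=\iota(\omega_{V}),\qquad D=L(-1).
\]
The coefficient of $x^{-n-1}$ in the intertwining operator $Y(a,x)$ has
weight $\wt a-n-1$ for homogeneous $a$. So $Y^{O}(a,r)$ maps $A$ to
$\overline{A}$, and its formal vertex operator is $Y(a,x)$. Axiom (O1)
holds because $A$ is a finite direct sum of irreducible modules. Axiom
(O2) is (\ref{unit}) with $u=\one_{V}$. Axiom (O6) follows from
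(\ref{unit}) with $u=\omega_{V}$ and the Jacobi identity for $Y$. The
$L(0)$ and $L(-1)$ components of the commutator formula in (O6), together
with the $L(-1)$-derivative property of $Y$, give (O3). Axiom (O4) is
(T3), and (O5) is (\ref{assoc}). Finally, (\ref{unit}) shows that
$\iota(V)\subset C_{0}(A)$ and that
\[
\iota(Y_{V}(u,x)v)=Y_{A}(u,x)\iota(v)=Y(\iota(u),x)\iota(v).
\]

Neither construction changes the graded space $A$, the operator $Y$ or the
map $\iota$. On each side these data determine the rest, since
$Y_{A}(u,x)=Y(\iota(u),x)$, $\one=\iota(\one_{V})$,
$\omega=\iota(\omega_{V})$ and $D=L(-1)$. So the constructions are mutually
inverse. The same formulas show that on each side the morphisms are exactly
the grading-preserving linear maps compatible with $Y$ and $\iota$.

\medskip
\emph{Positive weights.}
Suppose the irreducible modules satisfy the positive weight condition.
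Some irreducible summand of $V$ has a nonzero vector of weight $0$, so $V$
is itself irreducible. Write $A$ as a finite direct sum of irreducible
modules. Its weights are nonnegative. Both $\dim A_{(0)}$ and, by Schur's
lemma, $\dim\Hom_{\mathcal{C}}(V,A)$ equal the number of summands
isomorphic to $V$. Since $\one=\iota(\one_{V})$ is a nonzero element of
$A_{(0)}$, we have $A_{(0)}=\C\one$ if and only if
$\dim\Hom_{\mathcal{C}}(V,A)=1$.
\end{proof}

\end{document}
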